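\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}.}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

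\title{No Ricci Bounds on Positively Curved Spaces\\ of Infinite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an infinite-dimensional Alexandrov space with curvature bounded below by a positive constant carries no fully supported measure satisfying the condition $\CD(K,\infty)$, whatever the value of $K$. Petrunin's theorem, by which sectional bounds imply Ricci bounds, thus has no counterpart for any such space, starting with the unit sphere of a Hilbert space. The proof rests on a conditioning scheme that is available in every $\RCD(K,\infty)$ space: we observe a point of a random geodesic through many weak Gaussian channels and run the heat flow from the conditional laws. The main task is to show that the resulting displacement behaves, to leading order, as in a flat space. The same scheme shows that a fully supported $\CD(K,\infty)$ measure on the Wasserstein space over $\R^d$, $d\ge2$, gives no mass to measures with a continuous density. Finally, we identify the sharp finite-dimensional form of the obstruction: on an $n$-manifold with $\Ric\ge n-1$, every weight with non-negative Bakry--\'Emery curvature has a spectral gap of order at least $\sqrt n$.
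\end{abstract}

\section{Introduction}

\noindent\textbf{\textit{Ricci bounds and reference measures}}.
In the theory of Lott, Villani \cite{LV} and Sturm \cite{Sturm}, a lower Ricci bound is a joint property of a distance and of a measure. The condition $\CD(K,\infty)$ does not involve the dimension, which makes it attractive for analysis in infinite dimension. Its Riemannian version $\RCD(K,\infty)$ provides a Brownian motion whose transition kernels depend in a Lipschitz way on the starting point and whose semigroup turns bounded functions into Lipschitz functions, see \cite{AGS2}. An infinite-dimensional space has no volume, however, and a suitable measure has to be found first.

\head{Flat and curved spaces}
On a separable Hilbert space, or on a closed convex subset of it, any log-concave measure will do \cite{AGS,ASZ}. Many spaces of interest are instead positively curved: the Hilbert sphere, the projective space of quantum states, or the space of probability densities with the Fisher--Rao distance. The problem studied here is whether such spaces carry a fully supported measure with a lower Ricci bound. As positive sectional curvature increases the Ricci curvature, one might expect it to help. We prove that it is an obstruction, which no choice of measure can overcome.

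\subsection{From sectional bounds to Ricci bounds}

\noindent\textbf{\textit{Finite dimension}}.
Lott and Villani \cite{LV} asked whether an $n$-dimensional Alexandrov space of non-negative curvature, equipped with its Hausdorff measure, satisfies $\CD(0,n)$. This was proved by Petrunin \cite{Petrunin}; see Zhang and Zhu \cite{ZZ} for general lower bounds. In particular, every finite-dimensional Alexandrov space carries a fully supported $\CD(K,\infty)$ measure.

\head{Infinite dimension}
When the curvature is at least $1$ and the dimension diverges, the normalised Hausdorff measures form a L\'evy family \cite{Shioya}. This says nothing about other measures: the uniform measures on Euclidean unit balls also form a L\'evy family, and yet the Hilbert ball carries fully supported $\CD(0,\infty)$ measures. For Wasserstein spaces, Gigli \cite{Gigli1} argued that there is no natural volume. Chodosh \cite{Chodosh} then asked whether some other reference measure could yield a Ricci bound, and showed that the entropic measure of von Renesse and Sturm \cite{vRS} does not. On the positive side, Ricci bounds are known for Wiener spaces, Gaussian products and some of their quotients \cite{FSS,SY}.

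\subsection{Our contribution}

\noindent\textbf{\textit{The role of the Hessian}}.
On a weighted $n$-manifold, the second derivative of the entropy along an optimal transport is the sum of the Bakry--\'Emery curvature \cite{BE} and of $|H|^2$, where $H$ is the Hessian of the potential. The weight acts on the first term only. If the unweighted Ricci curvature is of order $n$, the Riccati equation forces $\tr H$, and therefore $|H|^2\ge(\tr H)^2/n$, to be at least of order $n$. Two measures that are far apart cannot then both have a small entropy. This computation, which is carried out in Section \ref{sec:smooth}, does not survive in infinite dimension. There is no Jacobian, and there is no reason for finite-dimensional marginals to inherit a Ricci bound.

\head{Noisy observations of a geodesic}
We replace Jacobi fields by heat flows. We take a random geodesic, observe $n$ functions of one of its interior points up to a small Gaussian error, and run the heat flow from the conditional laws. The observation selects the directions in which the flow moves, and the entropy dissipated by the flow is an amount of information that can be computed. On the other hand, the average of the conditional laws does not depend on the observation, so the errors are controlled by a constant independent of $n$. It follows that the displacement sees almost no positive curvature when $n$ is large.

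\head{Description of the results}
The general estimate is Theorem \ref{thm:flat}. Our main result is Theorem \ref{thm:main}: in an $\RCD(K,\infty)$ space, a small open set with curvature at least $\kappa>0$ has finite dimension. Consequently, an Alexandrov space with curvature at least $\kappa>0$ carries a fully supported $\CD(K,\infty)$ measure if and only if it is finite-dimensional, see Corollary \ref{cor:main}. No invariance or regularity is required of the measure. The second application is Theorem \ref{thm:wass}, on the Wasserstein space over a convex subset of $\R^d$, $d\ge2$: under a fully supported $\CD(K,\infty)$ measure, almost no element has a density bounded below on some ball. Lastly, Theorem \ref{thm:smooth} gives a quartic modulus of convexity for the entropy on weighted manifolds, with an asymptotically optimal constant.

\head{Related ideas and remaining questions}
That the Hessian term survives in $\RCD(K,\infty)$ spaces is due to Savar\'e \cite{Savare} and Gigli \cite{Gigli2}, although we do not use their second-order calculus. Conditioning on a Gaussian observation is the mechanism of Eldan's stochastic localisation \cite{Eldan}, in the reading of El Alaoui and Montanari \cite{EM}. The curvature exploited in Section \ref{sec:wass} is the one computed by Otto \cite{Otto}. Our results do not conflict with the gradient estimates obtained by Martin \cite{Martin} for stochastic equations on Wasserstein spaces, since the noise there comes from prescribed vector fields and not from the distance.

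We stress that the problem is settled here for positively curved spaces. For the Euclidean Wasserstein space, whose curvature is merely non-negative, our answer is partial: for instance, reference measures carried by singular measures are not excluded.

\head{Organisation of the paper}
Section \ref{sec:prelim} collects the facts that we borrow from the literature. The conditioning scheme is analysed in Section \ref{sec:scheme}. It is applied to positively curved spaces in Section \ref{sec:main} and to Wasserstein spaces in Section \ref{sec:wass}. Section \ref{sec:smooth} can be read independently.

\section{Preliminary Material}\label{sec:prelim}

\subsection{The two curvature conditions}

Unless stated otherwise, $(X,\dd)$ is a complete separable length space and $m$ is a Borel measure on $X$, finite on bounded sets and with full support. We write $W$ for the quadratic Wasserstein distance on $\cP_2(X)$, and $\Ent(\rho)=\int\log(d\rho/dm)\,d\rho$, with $\Ent(\rho)=\infty$ if $\rho\not\ll m$.

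\begin{definition}
The condition $\CD(K,\infty)$ holds if any $\rho_0,\rho_1\in\cP_2(X)$ of finite entropy are joined by a geodesic $(\rho_s)_{0\le s\le1}$ along which
\[
\Ent(\rho_s)\le(1-s)\Ent(\rho_0)+s\Ent(\rho_1)-\tfrac K2s(1-s)W^2(\rho_0,\rho_1).
\]
The condition $\RCD(K,\infty)$ holds if, in addition, $W^{1,2}(X,\dd,m)$ is a Hilbert space.
\end{definition}

Let $\tilde\angle_\kappa(z;x,y)$ be the angle at $z$ of the comparison triangle in the model plane of curvature $\kappa$. It is non-decreasing in $\kappa$.

\begin{definition}
A set $O\subset X$ has curvature at least $\kappa$ if, for all $z,x_1,x_2,x_3\in O$,
\begin{equation}\label{eq:cbb}
\tilde\angle_\kappa(z;x_1,x_2)+\tilde\angle_\kappa(z;x_2,x_3)+\tilde\angle_\kappa(z;x_3,x_1)\le2\pi
\end{equation}
whenever the three angles are defined. If this holds for $O=X$ and some $\kappa\in\R$, then $X$ is called an Alexandrov space.
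\end{definition}

Dimension always means Hausdorff dimension. All the non-empty open subsets of an Alexandrov space have the same dimension, see \cite{BGP} and \cite[Chapter 15]{AKP}. The next result is due to N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS}.

\begin{proposition}\label{prop:hilbert}
If $X$ is an Alexandrov space, possibly of infinite dimension, then $W^{1,2}(X,\dd,m)$ is a Hilbert space for every $m$. In particular, $\CD(K,\infty)$ implies $\RCD(K,\infty)$.
\end{proposition}

\subsection{Key properties of $\RCD(K,\infty)$ spaces}

Assume from now on that $\RCD(K,\infty)$ holds. We call a map \emph{admissible} if it is Lipschitz with bounded support. A Lipschitz function on a bounded set has an admissible extension with the same Lipschitz constant. The following facts are taken from \cite{AGS1,AGS2,AGMR} and, for geodesics, from \cite{Rajala,RS}.

\step{Carr\'e du champ}
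The square $\Gamma(f)$ of the minimal weak upper gradient of a Lipschitz function $f$ is a local quadratic form in $f$. For $F:X\to\R^n$, we denote by $\Gamma(F)$ the non-negative matrix $(\Gamma(F_k,F_l))_{k,l}$. For $m$-a.e.\ $x$,
\begin{equation}\label{eq:slope}
\Gamma(f)^{1/2}(x)\le\limsup_{y\to x}\frac{(f(y)-f(x))_+}{\dd(x,y)}.
\end{equation}

\step{Geodesics}
An optimal coupling of two absolutely continuous elements of $\cP_2(X)$ is induced by a map. If $\rho_0$ and $\rho_1$ have bounded densities and bounded supports, there is a random geodesic $(\gamma_s)_{0\le s\le1}$ such that $(\gamma_0,\gamma_1)$ couples them optimally and the laws $\rho_s$ of $\gamma_s$ have uniformly bounded densities. We call it the \emph{optimal geodesic} from $\rho_0$ to $\rho_1$. For Lipschitz $f$, almost surely,
\begin{equation}\label{eq:upper}
|f(\gamma_s)-f(\gamma_0)|\le\dd(\gamma_0,\gamma_1)\int_0^s\Gamma(f)^{1/2}(\gamma_r)\,dr .
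\end{equation}

\step{Heat flow}
The Dirichlet form $\int\Gamma(f)\,dm$ is quasi-regular, and is associated with a conservative $m$-symmetric diffusion $(B_u)_{u\ge0}$, with semigroup $(P_u)$. Let $H_u\mu$ be the law of $B_u$ when $B_0\sim\mu$. For $\mu,\sigma\in\cP_2(X)$ of finite entropy and $0\le u\le v$,
\begin{align}
W^2(H_v\mu,\sigma)-W^2(H_u\mu,\sigma)&\le\int_u^v\bigl[2\Ent(\sigma)-2\Ent(H_r\mu)-KW^2(H_r\mu,\sigma)\bigr]dr,\label{eq:evi}\\
W(H_u\mu,H_u\sigma)&\le e^{-Ku}W(\mu,\sigma),\label{eq:contr}\\
W^2(\mu,H_u\mu)&\le u\,\bigl[\Ent(\mu)-\Ent(H_u\mu)\bigr].\label{eq:speed}
\end{align}
The map $u\mapsto\Ent(H_u\mu)$ is continuous and non-increasing on $[0,\infty)$. We say that $\mu$ is \emph{regular} if $\mu=g^2m$ with $g$ admissible. Its Fisher information is then finite, and so
\begin{equation}\label{eq:fisher}
W(\mu,H_u\mu)\le C_\mu u,\qquad u\in[0,1].
\end{equation}

\subsection{Small-time behaviour}

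\begin{lemma}\label{lem:first}
Let $\gamma$ be the optimal geodesic from $\rho_0$ to $\rho_1$. Then $\int g\,d\rho_s\to\int g\,d\rho_0$ as $s\to0$, for every bounded Borel function $g$. Moreover, for Lipschitz $f$,
\[
\limsup_{s\to0}\frac1s\,\E|f(\gamma_s)-f(\gamma_0)|\le W(\rho_0,\rho_1)\Bigl(\int\Gamma(f)\,d\rho_0\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first claim is clear for continuous $g$. It extends by approximation in $L^1$, because the densities and the supports are uniformly bounded. The second claim follows from \eqref{eq:upper}, the Cauchy--Schwarz inequality and the first claim with $g=\Gamma(f)$.
\end{proof}

Writing $\E_m$ for the integral over paths started from $m$, we have, for $g\in L^2(m)$,
\begin{equation}\label{eq:strong}
\E_m|g(B_u)-g(B_0)|^2=2\int g\,(g-P_ug)\,dm\longrightarrow0,\qquad u\to0.
\end{equation}

\begin{lemma}\label{lem:clt}
Let $F:X\to\R^n$ be admissible and $V_u=(F(B_u)-F(B_0))/\sqrt u$. Let $u$ tend to $0$ along any sequence.
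\begin{enumerate}
\item If $B_0$ has a bounded density, the variables $|V_u|^2$ are uniformly integrable and $\E|V_u|^2\to2\,\E\tr\Gamma(F)(B_0)$.
\item Along a subsequence, for $m$-a.e.\ $x$, the law of $V_u$ given $B_0=x$ converges weakly to the centred Gaussian law with covariance $2\Gamma(F)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fukushima's decomposition \cite{FOT,MR} gives $F(B_u)-F(B_0)=M_u+N_u$, where $\E_m|N_u|^2=o(u)$ and $M$ is a continuous martingale with bracket $\langle M\rangle_u=2\int_0^u\Gamma(F)(B_r)\,dr$. Since $\Gamma(F)$ is bounded, $\E|M_u|^4\le Cu^2$. By \eqref{eq:strong}, $\langle M\rangle_u/u\to2\Gamma(F)(B_0)$ in $L^2(\bP_m)$. This proves item 1. Along a subsequence and for a.e.\ starting point $x$, we have $N_u/\sqrt u\to0$ and $\langle M\rangle_u/u\to2\Gamma(F)(x)$ in probability. Item 2 follows by passing to the limit in
\[
\E_x\exp\bigl(i\,p\cdot M_u/\sqrt u+p\cdot\langle M\rangle_up/(2u)\bigr)=1,\qquad p\in\R^n.\qedhere
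\]
\end{proof}

\subsection{Some notation}

Mutual information is denoted by $I(\cdot\,;\cdot)$. For an $X$-valued random variable $\xi$ and any random variable $Y$,
\begin{equation}\label{eq:chain}
\E\Ent\bigl(\Law(\xi\,|\,Y)\bigr)=\Ent\bigl(\Law(\xi)\bigr)+I(\xi;Y).
\end{equation}
For a law $\lambda$ on $\R^n$, we let $\iota(\lambda)=I(V;V+G)$, where $V\sim\lambda$ and $G$ is an independent standard Gaussian vector. Three classical properties will be used: $\iota(\lambda)\le\frac12\E|V|^2$; the map $\iota$ is weakly lower semicontinuous; and $\iota(\lambda)=\frac12\log\det(\mathrm{Id}+\Lambda)$ if $\lambda$ is Gaussian with covariance $\Lambda$. Optimal couplings that depend on a parameter are chosen measurably \cite[Corollary 5.22]{Villani}.

\section{Conditioning Scheme and its Estimates}\label{sec:scheme}

In this section, $(X,\dd,m)$ is an arbitrary $\RCD(K,\infty)$ space.

\step{Definition of the geodesic}
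We fix two regular probability measures $\rho_0,\rho_1$, the optimal geodesic $\gamma$ between them, and $s\in(0,1)$. We let $Z=\gamma_s$ and $\nu=\Law(Z)$. The \emph{excess} of a point $y\in X$ is
\[
\cE(\gamma,y)=(1-s)\dd^2(\gamma_0,y)+s\,\dd^2(\gamma_1,y)-s(1-s)\dd^2(\gamma_0,\gamma_1)\ge0 .
\]
In a Hilbert space, $\cE(\gamma,y)=\dd^2(Z,y)$. Positive curvature makes the excess smaller.

\step{Definition of the observation}
An \emph{observation} consists of an integer $n$, a finite Borel partition $A_0,\dots,A_q$ of $X$ and admissible maps $F^0,\dots,F^q:X\to\R^n$. Let $J$ be the index such that $Z\in A_J$, and set
\[
\Sigma=\Gamma(F^J)(Z),\qquad T=\E\tr\Sigma,\qquad R=\E\tr(\Sigma^2).
\]
Given $t\in(0,1/2]$ and a standard Gaussian vector $G$ in $\R^n$, independent of $\gamma$, we observe
\[
Y=(J,U),\qquad U=F^J(Z)+\sqrt t\,G .
\]
The conditional laws of $\gamma_0,Z,\gamma_1$ given $Y$ are denoted by $\rho_0^Y,\nu^Y,\rho_1^Y$. For each value of $Y$, they have bounded densities and bounded supports.

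\step{Definition of the displacement}
We let $Z_t$ be a random point such that, given $Y$, the pair $(Z,Z_t)$ is an optimal coupling of $\nu^Y$ and $H_t\nu^Y$. We also let $(B_u)$ be the diffusion started from $Z$, conditionally independent of $(\gamma,G)$ given $Z$. Then $\Law(B_u\,|\,Y)=H_u\nu^Y$, so that
\begin{equation}\label{eq:law}
\Law(Y,Z_t)=\Law(Y,B_t).
\end{equation}

Throughout the section, constants $C$ may depend on $(X,\dd,m)$, $K$, $\rho_0$, $\rho_1$ and $s$, but \emph{not on $t$ or on the observation}. We aim at the following statement.

\begin{theorem}\label{thm:flat}
For every observation,
\[
\limsup_{t\to0}\frac1t\,\E\,\dd^2(Z,Z_t)\le T,\qquad
\liminf_{t\to0}\frac1t\,\E\,\cE(\gamma,Z_t)\ge T-2R-C(1+\sqrt T).
\]
\end{theorem}

When $\Sigma$ has small eigenvalues and a large trace, the two bounds agree to leading order, as they would in a Hilbert space.

\subsection{Lower bound for the excess}

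For $u\ge0$, we let
\[
e(u)=\E\Ent(H_u\nu^Y),\qquad
\bar e(u)=\E\bigl[(1-s)\Ent(H_u\rho_0^Y)+s\Ent(H_u\rho_1^Y)\bigr],
\]
and $\Delta_t(u)=e(0)-e(u)$, the index recalling that $Y$ depends on $t$. Since $J$ takes finitely many values and the maps $F^j$ are bounded, $I(\gamma;Y)$ is finite. By \eqref{eq:chain}, $e$ and $\bar e$ are finite. Both are non-increasing.

\begin{lemma}\label{lem:excess}
For every $\theta\in(0,1]$,
\[
\E\,\cE(\gamma,Z_t)\ge2\int_0^t\bigl[\Delta_t(t)-\Delta_t((1+\theta)u)\bigr]du-\frac{Ct}\theta .
\]
\end{lemma}

\begin{proof}
Let $L=W(\rho_0,\rho_1)$ and, for $u,v\in[0,1]$,
\[
\Phi(u,v)=\E\bigl[(1-s)W^2(H_u\rho_0^Y,H_v\nu^Y)+s\,W^2(H_u\rho_1^Y,H_v\nu^Y)\bigr]-s(1-s)L^2 .
\]
Given $Y$, the pair $(\gamma_i,Z_t)$ couples $\rho_i^Y$ and $H_t\nu^Y$. Hence $\E\,\cE(\gamma,Z_t)\ge\Phi(0,t)$.

\step{First step}
We claim that
\begin{equation}\label{eq:Phi}
\Phi(u,v)\ge-Cu,\qquad\Phi(u,u)\le Cu .
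\end{equation}
Using $(1-s)a^2+sb^2\ge s(1-s)(a+b)^2$, the triangle inequality, and then the joint convexity of $W^2$ and the linearity of $H_u$, we get
\[
\frac{\Phi(u,v)}{s(1-s)}\ge\E\,W^2(H_u\rho_0^Y,H_u\rho_1^Y)-L^2\ge W^2(H_u\rho_0,H_u\rho_1)-L^2 .
\]
The right-hand side does not involve the observation, and it is at least $-Cu$ by \eqref{eq:fisher}. Next, $\E W^2(\rho_0^Y,\nu^Y)\le\E\,\dd^2(\gamma_0,Z)=s^2L^2$ and, likewise, $\E W^2(\rho_1^Y,\nu^Y)\le(1-s)^2L^2$. By \eqref{eq:contr}, $\Phi(u,u)\le(e^{-2Ku}-1)s(1-s)L^2$, which proves \eqref{eq:Phi}.

\step{Second step}
For a fixed point $o\in X$, we have
\[
\E W^2(H_u\rho_i^Y,H_v\nu^Y)\le2\int\dd^2(o,\cdot)\,d(H_u\rho_i+H_v\nu)\le C,
\]
which takes care of the term containing $K$ in \eqref{eq:evi}. We apply \eqref{eq:evi} to the flow started from $\nu^Y$, between times $u\le1/2$ and $(1+\theta)u$, with $\sigma=H_u\rho_i^Y$. As $e$ is non-increasing,
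\[
\Phi(u,(1+\theta)u)-\Phi(u,u)\le\theta u\,\bigl[2\bar e(u)-2e((1+\theta)u)+C\bigr].
\]
By \eqref{eq:Phi}, the left-hand side is at least $-Cu$. Therefore,
\begin{equation}\label{eq:compare}
\bar e(u)\ge e((1+\theta)u)-C/\theta,\qquad 0<u\le1/2 .
\end{equation}

\step{Conclusion}
We now apply \eqref{eq:evi} to the flows started from $\rho_i^Y$, between times $0$ and $t$, with $\sigma=H_t\nu^Y$:
\[
\Phi(t,t)-\Phi(0,t)\le2\int_0^t[e(t)-\bar e(u)]\,du+Ct .
\]
It remains to insert \eqref{eq:compare} and the bound $\Phi(t,t)\ge-Ct$.
\end{proof}

\subsection{Loss of information}

\begin{lemma}\label{lem:info}
For every $\lambda>0$,
\[
\limsup_{t\to0}\Delta_t(\lambda t)\le\lambda T,\qquad\liminf_{t\to0}\Delta_t(t)\ge T-R .
\]
\end{lemma}

\begin{proof}
\textit{First step.}
Let $u=\lambda t$. Given $Z$, the variables $Y$ and $B_u$ are independent, so $I(Z;Y)-I(B_u;Y)=I(Z;Y\,|\,B_u)$. By \eqref{eq:chain} and the chain rule,
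\[
\Delta_t(u)=\bigl[\Ent(\nu)-\Ent(H_u\nu)\bigr]+I(Z;J\,|\,B_u)+I(Z;U\,|\,B_u,J).
\]
The first term tends to $0$. The second one is the conditional Shannon entropy of $J$ given $B_u$. With $g_j=\mathbf 1_{A_j}\,d\nu/dm$, we have $\bP(B_u\notin A_J)\le\sum_j\|P_ug_j-g_j\|_{L^1(m)}\to0$, so this term tends to $0$ by Fano's inequality. As for the third one, given $(B_u,J)$, observing $U$ is equivalent to observing
\begin{equation}\label{eq:V}
\frac{U-F^J(B_u)}{\sqrt t}=V+G,\qquad V:=\frac{F^J(Z)-F^J(B_u)}{\sqrt t},
\end{equation}
and $G$ is independent of $(Z,B_u)$. Thus
\begin{equation}\label{eq:Delta}
\Delta_t(\lambda t)=\E\,\iota\bigl(\Law(V\,|\,B_u,J)\bigr)+o(1).
\end{equation}
The expectation is at most $\frac12\E|V|^2$. By Lemma \ref{lem:clt}, applied on each cell $A_j$, this tends to $\lambda T$.

\step{Second step}
Take $\lambda=1$ and any sequence of times $t\to0$. By symmetry of the diffusion,
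\[
\bP(J=j,\,Z\in dx,\,B_t\in dy)=g_j(x)\,H_t\delta_y(dx)\,m(dy).
\]
By \eqref{eq:strong}, along a subsequence, $\int|g_j(x)-g_j(y)|\,H_t\delta_y(dx)\to0$ for a.e.\ $y$. For such $y$, we have $P_tg_j(y)\to g_j(y)$. If $g_j(y)>0$, the total variation distance between $\Law(Z\,|\,B_t=y,J=j)$ and $H_t\delta_y$ tends to $0$ as well. By Lemma \ref{lem:clt}, along a further subsequence, $\Law(V\,|\,B_t=y,J=j)$ then converges for a.e.\ such $y$ to the centred Gaussian law with covariance $2\Gamma(F^j)(y)$. We deduce from \eqref{eq:Delta}, the lower semicontinuity of $\iota$ and Fatou's lemma that
\[
\liminf\Delta_t(t)\ge\tfrac12\,\E\log\det(\mathrm{Id}+2\Sigma)\ge T-R,
\]
since $\frac12\log(1+2x)\ge x-x^2$ for $x\ge0$. The initial sequence being arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By \eqref{eq:speed}, $\E\,\dd^2(Z,Z_t)\le t\Delta_t(t)$, and the first bound follows from Lemma \ref{lem:info}. In Lemma \ref{lem:excess}, we set $u=\lambda t$ and note that $0\le\Delta_t((1+\theta)\lambda t)\le\Delta_t(2t)$, which remains bounded as $t\to0$. Fatou's lemma and Lemma \ref{lem:info} give
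\[
\liminf_{t\to0}\frac1t\,\E\,\cE(\gamma,Z_t)\ge2(T-R)-(1+\theta)T-C/\theta .
\]
We choose $\theta=1/(1+\sqrt T)$.
\end{proof}

\subsection{Direction and range of the displacement}

The identity \eqref{eq:law} tells us where $Z_t$ goes. We let $\Theta_t=(F^J(Z_t)-F^J(Z))/\sqrt t$.

\begin{lemma}\label{lem:where}
Let $t$ tend to $0$ along any sequence.
\begin{enumerate}
\item The variables $|\Theta_t|^2$ are uniformly integrable and $\E|\Theta_t|^2-2\E[G\cdot\Theta_t]\to2T$.
\item For each coordinate $k$, $\limsup\|\Theta_{t,k}\|_{L^2}\le2+(2\E\Sigma_{kk})^{1/2}$.
\item If $F^j=0$, then $\E[\dd^2(Z,Z_t);\,J=j]=o(t)$. If $A_j$ has diameter at most $r$, then $\E[\dd^2(Z,Z_t);\,J=j,\ \dd(Z,Z_t)>2r]=o(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:law}, $G-\Theta_t=(U-F^J(Z_t))/\sqrt t$ has the same law as $G+V$, with $V$ as in \eqref{eq:V} for $u=t$. Since $G$ and $V$ are independent, items 1 and 2 follow from Lemma \ref{lem:clt}.

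For item 3, we may assume that $\nu(A_j)>0$. Let $\nu_j=\nu(\cdot\,|\,A_j)$. By \eqref{eq:speed}, $W^2(\nu_j,H_t\nu_j)=o(t)$. If $F^j=0$, then $\nu^Y=\nu_j$ on $\{J=j\}$, which gives the first claim. On the event that appears in the second claim, $\dd(Z,Z_t)\le2\dd(Z_t,A_j)$. Given $J=j$, the law of $Z_t$ is $H_t\nu_j$, and $\int\dd^2(\cdot,A_j)\,dH_t\nu_j\le W^2(\nu_j,H_t\nu_j)$.
\end{proof}

\section{Positive Curvature: Finiteness of the Dimension}\label{sec:main}

Two ingredients are needed in order to use Theorem \ref{thm:flat}. In Subsection \ref{sub:rank}, we show that an infinite-dimensional space provides observations with arbitrarily many independent components. In Subsection \ref{sub:gain}, we quantify the effect of the curvature on the excess. The main result is stated and proved in Subsection \ref{sub:main}.

\subsection{Rank of the carr\'e du champ}\label{sub:rank}

\begin{lemma}\label{lem:rank}
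Let $O$ be a bounded open subset of an $\RCD(K,\infty)$ space, with curvature at least $0$ and infinite dimension. There are admissible functions $(\varphi_i)_{i\ge1}$ such that the matrix $(\Gamma(\varphi_i,\varphi_j)(z))_{i,j\ge1}$ has infinite rank for a.e.\ $z\in O$.
\end{lemma}

\begin{proof}
\textit{First step.}
Let $(O_i)_{i\ge1}$ be a base of non-empty open subsets of $O$. Let $\sigma$ and $\sigma_i$ be the normalised restrictions of $m$ to $O$ and $O_i$, let $S_i$ be the optimal map from $\sigma$ to $\sigma_i$, and let $\varphi_i$ be a Kantorovich potential, modified outside a large ball so as to be admissible. For a.e.\ $z\in O$, we have $S_iz\in O_i$ and, for all $y$ in this ball,
\begin{equation}\label{eq:pot}
\varphi_i(y)-\varphi_i(z)\le\tfrac12\dd^2(y,S_iz)-\tfrac12\dd^2(z,S_iz).
\end{equation}
By \eqref{eq:slope}, $\Gamma(\varphi_i)(z)\le\dd^2(z,S_iz)$. Along the optimal geodesic $\omega$ from $\sigma$ to $\sigma_i$, \eqref{eq:pot} yields $\varphi_i(\omega_0)-\varphi_i(\omega_u)\ge(u-u^2/2)\dd^2(\omega_0,\omega_1)$. Lemma \ref{lem:first} then gives $\int\Gamma(\varphi_i)\,d\sigma\ge W^2(\sigma,\sigma_i)$. Hence
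\begin{equation}\label{eq:brenier}
\Gamma(\varphi_i)(z)=\dd^2(z,S_iz)\quad\text{for a.e. }z\in O,
\end{equation}
which is an instance of the metric Brenier theorem of \cite{AGS1}.

\step{Second step}
We use the three-point case of an inequality of Lang and Schroeder \cite{LS}. Fix $z\in O$ and write $[x,y]=\frac12(\dd^2(z,x)+\dd^2(z,y)-\dd^2(x,y))$, so that $[x,y]=\dd(z,x)\dd(z,y)\cos\tilde\angle_0(z;x,y)$. The three angles in \eqref{eq:cbb} can be increased within $[0,\pi]$ until their sum is $2\pi$. They are then the angles between three vectors of the plane, and their cosines have decreased. Therefore $\sum_{k,l=1}^3\lambda_k\lambda_l[x_k,x_l]\ge0$ for $x_k\in O$ and $\lambda_k\ge0$.

We apply this to $x=S_iz$, $x'=S_jz$ and $y\in O$, with weights $1,1,\lambda$. Optimising over $\lambda\ge0$, we find
\[
-[x,y]-[x',y]\le\dd(z,y)\sqrt D,\qquad D:=2\dd^2(z,x)+2\dd^2(z,x')-\dd^2(x,x').
\]
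The right-hand side of \eqref{eq:pot} equals $\frac12\dd^2(z,y)-[x,y]$. By \eqref{eq:slope}, we get $\Gamma(\varphi_i+\varphi_j)(z)\le D$. Together with \eqref{eq:brenier} and the parallelogram identity, this shows that, for a.e.\ $z\in O$ and all $i,j$,
\[
\Gamma(\varphi_i-\varphi_j)(z)\ge\dd^2(S_iz,S_jz).
\]

\step{Conclusion}
Suppose that the rank at such a point $z$ is $k<\infty$. The matrix is then the Gram matrix of a bounded sequence $(v_i)$ in $\R^k$, and the map $v_i\mapsto S_iz$ is $1$-Lipschitz. It extends to the closure of $\{v_i\}$. Its image is compact and contains the dense subset $\{S_iz\}$ of $O$. Thus $O$ has dimension at most $k$, a contradiction.
\end{proof}

\subsection{Gain from the curvature}\label{sub:gain}

Curvature has no effect on displacements along the geodesic. The next lemma says that these displacements are controlled by a single function, which we will add to the observation.

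\begin{lemma}\label{lem:gain}
Let $O$ have curvature at least $1$ and diameter at most $1$. In the setting of Section \ref{sec:scheme}, take $s=1/2$ and assume that $\rho_0,\nu,\rho_1$ are supported in $O$. There is a $2$-Lipschitz admissible function $\psi$ such that, almost surely, for all $y\in O$,
\[
\cE(\gamma,y)\le\delta^2,\qquad\Bigl(1+\frac{l^2}3\Bigr)\cE(\gamma,y)\le\delta^2+\delta^4+|\psi(y)-\psi(Z)|^2,
\]
where $l=\frac12\dd(\gamma_0,\gamma_1)$ and $\delta=\dd(Z,y)$.
\end{lemma}

\begin{proof}
Write $\cE=\cE(\gamma,y)$, $a=\dd(\gamma_0,y)$, $b=\dd(\gamma_1,y)$, $u=(a+b)/2\ge l$ and $v=(a-b)/2$. Then $\cE=u^2+v^2-l^2$. If $l=0$ or $\delta=0$, both bounds are trivial, so we assume otherwise.

\step{First step}
The comparison angle at $Z$ between $\gamma_0$ and $\gamma_1$ is $\pi$. By \eqref{eq:cbb}, the cosines of $\tilde\angle_\kappa(Z;\gamma_0,y)$ and $\tilde\angle_\kappa(Z;\gamma_1,y)$ have a non-negative sum, for $\kappa=0$ and for $\kappa=1$. The Euclidean law of cosines gives $\cE\le\delta^2$. The spherical one gives $\cos a+\cos b\ge2\cos l\cos\delta$, that is, $\cos u\cos v\ge\cos l\cos\delta$. With $\Lambda(x)=-2\log\cos\sqrt x$, this reads
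\[
\Lambda(u^2)-\Lambda(l^2)+\Lambda(v^2)\le\Lambda(\delta^2).
\]
On $[0,1]$, the derivative $\Lambda'(x)=\tan(\sqrt x)/\sqrt x$ lies between $1+x/3$ and $1+x$. Thus $(1+l^2/3)(u^2-l^2)+v^2\le\delta^2+\delta^4/2$, or
\begin{equation}\label{eq:gain}
(1+l^2/3)\,\cE\le\delta^2+\delta^4/2+l^2v^2/3 .
\end{equation}

\step{Second step}
Let $\phi_0,\phi_1$ be Kantorovich potentials on the supports of $\rho_0,\rho_1$. They satisfy $\phi_0(x)+\phi_1(x')\le\frac12\dd^2(x,x')$, with equality at $(\gamma_0,\gamma_1)$ almost surely. For $y\in O$, let
\[
\psi(y)=\inf_{x\in\operatorname{supp}\rho_0}\bigl[\dd^2(x,y)-\phi_0(x)\bigr].
\]
This function is $2$-Lipschitz, and we extend it to an admissible one. Since $\dd^2(x,y)+\dd^2(y,x')\ge\frac12\dd^2(x,x')$, we have $\phi_1(\gamma_1)-b^2\le\psi(y)\le a^2-\phi_0(\gamma_0)$, and the two bounds coincide when $y=Z$. Hence
\[
l^2-b^2\le\psi(y)-\psi(Z)\le a^2-l^2 .
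\]
This interval has centre $2uv$ and half-length $\cE$. Therefore $2l|v|\le|\psi(y)-\psi(Z)|+\delta^2$, and it suffices to insert this bound into \eqref{eq:gain}.
\end{proof}

\subsection{Main statement}\label{sub:main}

\begin{theorem}\label{thm:main}
Let $(X,\dd,m)$ be an $\RCD(K,\infty)$ space and let $\kappa>0$. Every open set $O\subset X$ with curvature at least $\kappa$ and diameter at most $\kappa^{-1/2}$ has finite dimension.
\end{theorem}

\begin{proof}
By scaling, we take $\kappa=1$. Assume that $O$ has infinite dimension.

\step{First step}
Choose a ball of radius $5\eta$ contained in $O$, and two regular measures $\rho_0,\rho_1$ whose supports lie in the concentric ball of radius $\eta$, at distance $2l_0>0$ from each other. Take $s=1/2$. All the points within distance $2\eta$ of $Z$ then belong to $O$. We let $\beta=l_0^2/3$, and we fix $\tau\in(0,1)$ and $r\in(0,\eta)$ so small that
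\begin{equation}\label{eq:choice}
(1+\beta)(1-2\tau)>1+4r^2 .
\end{equation}

\step{Second step}
Let $n\ge1$. By Lemma \ref{lem:rank}, for $\nu$-a.e.\ $z$, there is a map $F:X\to\R^n$, whose components are rational linear combinations of the $\varphi_i$, such that
\begin{equation}\label{eq:frame}
\tfrac\tau2\,\mathrm{Id}\le\Gamma(F)(z)\le\tau\,\mathrm{Id}.
\end{equation}
There are countably many such maps and $X$ is separable. We can thus find disjoint Borel sets $A_1,\dots,A_q$, of diameter at most $r$ and of total $\nu$-mass at least $1/2$, on each of which \eqref{eq:frame} holds with a single map $F$. We let $F^j=(F,\psi):X\to\R^{n+1}$, with $\psi$ as in Lemma \ref{lem:gain}. On the remaining cell $A_0$, we let $F^0=0$.

On $\{J\ge1\}$, the matrix $\Sigma$ is non-negative, its leading $n\times n$ block satisfies \eqref{eq:frame}, and its last diagonal entry is at most $4$. The other entries of its last column then form a vector of squared norm at most $4\tau$. Consequently,
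\begin{equation}\label{eq:TR}
T\ge n\tau/4,\qquad R\le\tau T+24 .
\end{equation}

\step{Conclusion}
Let $\delta_t=\dd(Z,Z_t)$. If $\delta_t\le2r$, then $Z_t\in O$ and Lemma \ref{lem:gain} applies. Otherwise, the triangle inequality gives $\cE(\gamma,Z_t)\le\delta_t^2+\delta_t$. In both cases, $\cE(\gamma,Z_t)\le(1+1/r)\delta_t^2$. By item 3 of Lemma \ref{lem:where}, the events $\{J=0\}$ and $\{\delta_t>2r\}$ therefore contribute $o(t)$ to $\E\,\cE(\gamma,Z_t)$. By item 2, $\E[|\psi(Z_t)-\psi(Z)|^2;\,J\ge1]\le24t$ for small $t$. Lemma \ref{lem:gain} now yields
\[
(1+\beta)\,\E\,\cE(\gamma,Z_t)\le(1+4r^2)\,\E\,\delta_t^2+24t+o(t).
\]
By Theorem \ref{thm:flat} and \eqref{eq:TR},
\[
(1+\beta)\bigl[(1-2\tau)T-48-C(1+\sqrt T)\bigr]\le(1+4r^2)T+24 .
\]
The constant $C$ does not depend on $n$, whereas $T\to\infty$ with $n$. This contradicts \eqref{eq:choice}.
\end{proof}

\begin{corollary}\label{cor:main}
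Let $X$ be an Alexandrov space in which some non-empty open set has curvature at least $\kappa>0$. Then $X$ carries a fully supported $\CD(K,\infty)$ measure, for some $K\in\R$, if and only if $X$ has finite dimension.

If the whole space $X$ has curvature at least $\kappa>0$, then the support of any $\CD(K,\infty)$ measure on $X$, full or not, has finite dimension.
\end{corollary}

\begin{proof}
In finite dimension, the Hausdorff measure is suitable \cite{Petrunin,ZZ}. Conversely, a fully supported $\CD(K,\infty)$ measure satisfies $\RCD(K,\infty)$ by Proposition \ref{prop:hilbert}. By Theorem \ref{thm:main}, some non-empty open subset of $X$ has finite dimension, and so has $X$. Finally, the support of a $\CD(K,\infty)$ measure is a length space on which the condition still holds \cite{Sturm}. It inherits \eqref{eq:cbb}, and the first part applies to it.
\end{proof}

\section{Wasserstein Spaces}\label{sec:wass}

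Let $\Omega\subset\R^d$ be a closed convex set with non-empty interior, and let $X=\cP_2(\Omega)$, the distance $\dd$ being now the quadratic Wasserstein distance. This is an Alexandrov space with curvature at least $0$ \cite[Theorem 7.3.2]{AGS}. We assume that $m$ is a fully supported $\CD(K,\infty)$ measure on $X$. By Proposition \ref{prop:hilbert}, Section \ref{sec:scheme} applies. As $X$ contains many flat subsets, the observation must now select curved directions.

We use the following standard facts, see \cite[Chapters 6 and 7]{AGS}. The gradient $S_*$ of a smooth convex function with bounded Hessian induces the unique optimal coupling of any $\mu\in\cP_2(\R^d)$ and its image $\mu'$. By stability, optimal couplings of $\mu_k\to\mu$ and $\mu_k'\to\mu'$ converge to it in $\cP_2(\R^{2d})$. Moreover, any geodesic $\gamma$ of $X$ is the linear interpolation of an optimal coupling, which is concentrated on the subdifferential of a convex function $\varphi$. For $s\in(0,1)$, the optimal coupling of $\gamma_s$ and $\gamma_1$ is unique, and is induced by
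\begin{equation}\label{eq:S}
S=\nabla\phi,\qquad\phi=\bigl((1-s)\varphi^*+\tfrac s2|\cdot|^2\bigr)^*,
\end{equation}
the star denoting the Legendre transform. The map $S$ is $(1/s)$-Lipschitz on $\R^d$.

\subsection{Linear observables and oscillating test fields}

Let $Q\subset\Omega$ be an open ball. For $f\in C_c^\infty(Q)$, we write $\hat f(\mu)=\int f\,d\mu$. If $\pi$ is an optimal coupling of $\mu$ and $\mu'$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Bigl|\hat f(\mu')-\hat f(\mu)-\int\nabla f(x)\cdot(x'-x)\,d\pi\Bigr|\le C_f\,\dd^2(\mu,\mu').
\end{equation}

\begin{lemma}\label{lem:full}
For $m$-a.e.\ $\mu$, $\Gamma(\hat f)(\mu)=\int|\nabla f|^2d\mu$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:slope} and \eqref{eq:taylor}. Suppose that $\Gamma(\hat f)^{1/2}(\mu)\le\|\nabla f\|_{L^2(\mu)}-\varepsilon$ on a set $E$ of positive measure, with $\varepsilon>0$. Pick $\mu_*$ in the support of $m|_E$ and let $\alpha=\|\nabla f\|_{L^2(\mu_*)}\ge\varepsilon$. For small $\eta>0$, the map $\mathrm{id}+\eta\nabla f$ preserves $\Omega$ and is the gradient of a convex function. Call $\mu_*'$ the image of $\mu_*$.

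Let $\gamma$ be the optimal geodesic between the normalised restrictions of $m$ to $E\cap\{\dd(\cdot,\mu_*)<r\}$ and to $\{\dd(\cdot,\mu_*')<r\}$. By \eqref{eq:taylor} and stability, the derivative of $\hat f(\gamma_s)$ at $s=0$ tends to $\eta\alpha^2$ as $r\to0$, uniformly over the realisations of $\gamma$. Applying Lemma \ref{lem:first} and letting $r\to0$, we obtain $\eta\alpha^2\le\eta\alpha(\alpha-\varepsilon)$, which is absurd.
\end{proof}

The assumption $d\ge2$ enters through the next lemma. We fix a non-zero function $\chi\in C_c^\infty(Q)$ with values in $[0,1]$.

\begin{lemma}\label{lem:fields}
Let $d\ge2$ and $\alpha>0$. There is $a>0$ with the following property. For every $\mu\in X$, every Lipschitz map $S:Q\to\R^d$ with $\int\chi^2\partial_2S_1\,dx\ge\alpha$ and every $n$, there are $f_1,\dots,f_n\in C_c^\infty(Q)$ and divergence-free fields $b_1,\dots,b_n\in C_c^\infty(Q;\R^d)$ such that
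\begin{equation}\label{eq:fields}
\Bigl(\int\nabla f_k\cdot\nabla f_l\,d\mu\Bigr)_{k,l}<\mathrm{Id},\qquad\int|b_k|^2dx<1,\qquad\int\nabla f_k\cdot(\nabla S)b_k\,dx>a .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_\lambda=\lambda^{-1}\chi\sin(\lambda x_1)$ and $v_\lambda=-\partial_2g_\lambda\,e_1+\partial_1g_\lambda\,e_2$. The field $v_\lambda$ is divergence-free. As $\lambda\to\infty$, uniformly on $Q$,
\[
\nabla g_\lambda=\chi\cos(\lambda x_1)e_1+O(1/\lambda),\qquad v_\lambda=\chi\cos(\lambda x_1)e_2+O(1/\lambda).
\]
By the Riemann--Lebesgue lemma, $v_\lambda\to0$ weakly in $L^2(dx)$ and
\[
\int\nabla g_\lambda\cdot(\nabla S)v_\lambda\,dx\longrightarrow\frac12\int\chi^2\partial_2S_1\,dx\ge\frac\alpha2 .
\]
Suppose that $f_1,\dots,f_{k-1}$ have been chosen. We subtract from $g_\lambda$ a combination of them, with coefficients bounded in $\lambda$, so as to make its gradient orthogonal to theirs in $L^2(\mu)$. This does not increase the norm of the gradient. Nor does it change the above limit, because $v_\lambda\to0$ weakly. For large $\lambda$, we take for $f_k$ half of the resulting function, and $b_k=v_\lambda/(2|Q|^{1/2})$. Then \eqref{eq:fields} holds with $a=\alpha/(10|Q|^{1/2})$.
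\end{proof}

\subsection{Exclusion of regular densities}

\begin{theorem}\label{thm:wass}
Let $d\ge2$ and let $m$ be a fully supported $\CD(K,\infty)$ measure on $\cP_2(\Omega)$. For $m$-a.e.\ $\mu$, there is no open ball $Q$ and no $c>0$ such that $\mu\ge c\,\Leb|_Q$. In particular, the measures with a continuous density form an $m$-negligible set.
\end{theorem}

\begin{proof}
Otherwise, there are a ball $Q$ and a constant $c>0$ for which the closed set $A=\{\mu:\mu\ge c\,\Leb|_Q\}$ has positive measure.

\step{First step}
We choose the geodesic. Let $x_Q$ be the centre of $Q$ and let $S_*(x)=x_Q+\eta\tanh(x_1+x_2)(e_1+e_2)$, with $\eta>0$ so small that $S_*$ takes its values in $Q$. This map is the gradient of a convex function, and $2\alpha:=\int\chi^2\partial_2(S_*)_1\,dx>0$. Pick $\mu_*$ in the support of $m|_A$ and call $\mu_*'$ its image under $S_*$.

Let $S$ be a Lipschitz optimal map from some $\mu\in A':=A\cap\{\dd(\cdot,\mu_*)<r\}$ to a measure within distance $r$ of $\mu_*'$. By stability, $c\int_Q|S-S_*|\,dx\le\int|S-S_*|\,d\mu$ tends to $0$ with $r$, uniformly over all such maps. After an integration by parts, we can fix $r$ so that all of them satisfy
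\begin{equation}\label{eq:shear}
\int\chi^2\partial_2S_1\,dx\ge\alpha .
\end{equation}
We take regular measures $\rho_0$ and $\rho_1$, with $\rho_0(A')>0$ and with $\rho_1$ carried by $\{\dd(\cdot,\mu_*')<r\}$. By Lemma \ref{lem:first}, we can fix $s\in(0,1)$ such that $\nu(A')>0$. From now on, $S$ is the map \eqref{eq:S} from $Z$ to $\gamma_1$. Since $(Z,\gamma_1)$ couples $\nu$ and $\rho_1$ optimally, $\gamma_1$ is a measurable function of $Z$. On $\{Z\in A'\}$, so is $S|_Q$, and \eqref{eq:shear} holds.

\step{Second step}
We choose the observation. Let $\tau\in(0,1)$ and $n\ge1$. The inequalities in \eqref{eq:fields} being strict, the test fields can be taken from a fixed countable family. Hence there are disjoint Borel sets $A_1,\dots,A_q\subset A'$, of total $\nu$-mass $p\ge\nu(A')/2$, and fields $(f_k^j,b_k^j)_{k\le n}$ that satisfy \eqref{eq:fields} with $\mu=Z$ almost surely on $\{Z\in A_j\}$. On the remaining cell $A_0$, all the fields are set to $0$. We let $F^j_k=\sqrt\tau\,\hat f^j_k$, modified far from the support of $\nu$ so as to be admissible, and
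\[
w=\sqrt\tau\sum_{k=1}^nG_k\nabla f_k^J,\qquad b=\sqrt\tau\sum_{k=1}^nG_kb_k^J,\qquad N=np\tau .
\]
By Lemma \ref{lem:full} and \eqref{eq:fields},
\begin{equation}\label{eq:moments}
\E\!\int|w|^2dZ=T\le N,\quad R\le\tau N,\quad\E\!\int|b|^2dx\le N,\quad\E\!\int w\cdot(\nabla S)b\,dx\ge aN .
\end{equation}
Theorem \ref{thm:flat} thus gives
\begin{equation}\label{eq:small}
\limsup_{t\to0}\frac1t\,\E\bigl[\dd^2(Z,Z_t)-\cE(\gamma,Z_t)\bigr]\le2\tau N+C(1+\sqrt N).
\end{equation}

\step{Third step}
We identify the displacement. Write $\E'$ for the conditional expectation given $(\gamma,G,Z_t)$. Let $(x,x')$ be a random pair whose conditional law is an optimal coupling of $Z$ and $Z_t$, and let $\xi=(x'-x)/\sqrt t$. By Theorem \ref{thm:flat}, $\E|\xi|^2\le T+o(1)$. In particular, the probability of the event $\{\dd(Z,Z_t)\le t^{1/3}\}$ tends to $1$. On this event, \eqref{eq:taylor} and the first inequality in \eqref{eq:fields} give
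\[
G\cdot\Theta_t=\E'[w(x)\cdot\xi]+O(t^{1/6}|G|),\qquad|\Theta_t|\le\bigl(\tau\,\E'|\xi|^2\bigr)^{1/2}+O(t^{1/6}).
\]
The complementary event contributes $o(1)$ to the expectations of $|\Theta_t|^2$, $G\cdot\Theta_t$ and $w(x)\cdot\xi$, by uniform integrability and the Cauchy--Schwarz inequality. Item 1 of Lemma \ref{lem:where} then yields $-2\E[w(x)\cdot\xi]\ge2T-\tau T+o(1)$. Expanding the square, we obtain
\begin{equation}\label{eq:align}
\limsup_{t\to0}\E|\xi+w(x)|^2\le\tau T\le\tau N .
\end{equation}

\step{Fourth step}
We improve the coupling of $Z_t$ and $\gamma_1$ by rearranging part of the mass of $Z$. Let $h$ be the flow of the field $-sa\,b$ at time $\sqrt t$. It preserves $\Leb|_Q$. Since $Z\ge c\,\Leb|_Q$ on $\{J\ge1\}$, we can define, on an extension of the probability space, an event $\mathcal B$ such that $\E'[g(x)\mathbf 1_{\mathcal B}]=c\,\mathbf 1_{\{J\ge1\}}\int_Qg$ for every bounded Borel function $g$. We let $\tilde x=h(x)$ on $\mathcal B$ and $\tilde x=x$ elsewhere. The conditional law of $\tilde x$ is still $Z$. Setting $\zeta=(S(\tilde x)-S(x))/\sqrt t$, we deduce from \eqref{eq:moments} that
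\begin{equation}\label{eq:cost}
s^2\,\E|\zeta|^2\le t^{-1}\E|\tilde x-x|^2\le cs^2a^2N .
\end{equation}
By Rademacher's theorem and dominated convergence,
\begin{equation}\label{eq:corr}
-\E[w(x)\cdot\zeta]\longrightarrow csa\,\E\!\int w\cdot(\nabla S)b\ \ge\ csa^2N .
\end{equation}

Define $y$ by $x=(1-s)y+sS(x)$, so that $(y,S(x))$ is conditionally an optimal coupling of $\gamma_0$ and $\gamma_1$. Using the couplings $(x',y)$ and $(x',S(\tilde x))$, and the identity $\E'|S(\tilde x)|^2=\E'|S(x)|^2$, we get
\begin{align*}
\cE(\gamma,Z_t)&\le\E'\bigl[(1-s)|x'-y|^2+s|x'-S(\tilde x)|^2-s(1-s)|S(x)-y|^2\bigr]\\
&=\dd^2(Z,Z_t)-2s\,\E'\bigl[x'\cdot(S(\tilde x)-S(x))\bigr].
\end{align*}
Now, $\phi(x)\le\phi(\tilde x)+S(\tilde x)\cdot(x-\tilde x)+|x-\tilde x|^2/(2s)$. As $x$ and $\tilde x$ have the same conditional law,
\[
\E'\bigl[x\cdot(S(\tilde x)-S(x))\bigr]=\E'\bigl[(x-\tilde x)\cdot S(\tilde x)\bigr]\ge-\frac1{2s}\,\E'|x-\tilde x|^2 .
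\]
Since $x'=x+\sqrt t\,\xi$, we arrive at
\[
\frac1t\,\E\bigl[\dd^2(Z,Z_t)-\cE(\gamma,Z_t)\bigr]\ge2s\,\E[\xi\cdot\zeta]-\frac1t\,\E|x-\tilde x|^2 .
\]

\step{Conclusion}
We write $\xi=-w(x)+(\xi+w(x))$ in the last inequality and use \eqref{eq:align}, \eqref{eq:cost} and \eqref{eq:corr}. Comparing with \eqref{eq:small}, we find
\[
\bigl(cs^2a^2-2sa\sqrt{c\tau}\bigr)N\le2\tau N+C(1+\sqrt N).
\]
The constants $c,s,a,C$ depend neither on $\tau$ nor on $n$. Choosing $\tau$ small and then $n$ large, we reach a contradiction.
\end{proof}

\begin{remark}
The statement fails for $d=1$. Through quantile functions, $\cP_2([0,1])$ is isometric to the convex subset of $L^2(0,1)$ formed by the non-decreasing functions with values in $[0,1]$. Condition a non-degenerate Gaussian measure on $H^2(0,1)$ on the open convex set of functions $g$ satisfying $g'>0$ and $0<g<1$ on $[0,1]$. The result is log-concave, and hence satisfies $\CD(0,\infty)$ by \cite[Theorem 9.4.11]{AGS}. It has full support in $\cP_2([0,1])$, and it is carried by measures with a continuous positive density on an interval.
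\end{remark}

\section{Sharp Rate in Finite Dimension}\label{sec:smooth}

We finally measure how the obstruction builds up with the dimension. Under the sole condition $\Ric+\nabla^2f\ge0$, the Bakry--\'Emery criterion gives no spectral gap. The unweighted curvature nevertheless continues to force concentration, with a quartic profile.

\begin{theorem}\label{thm:smooth}
Let $M$ be a closed connected Riemannian manifold of dimension $n$ with $\Ric\ge\varrho>0$. Let $m=e^{-f}\mathrm{vol}$ be a probability measure, with $f$ smooth and $\Ric+\nabla^2f\ge K$. If $\gamma$ is the optimal geodesic between two measures $\rho_0,\rho_1$ with bounded densities, and $\ell=\dd(\gamma_0,\gamma_1)$, then
\begin{equation}\label{eq:quartic}
\Ent(\rho_{1/2})\le\frac{\Ent(\rho_0)+\Ent(\rho_1)}2-\frac K8\,\E[\ell^2]-\frac{\varrho^2}{192\,n}\,\E[\ell^4].
\end{equation}
When $K=0$, all Borel sets $A,A'$ and the spectral gap $\lambda_1$ of $m$ satisfy
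\begin{equation}\label{eq:conc}
m(A)\,m(A')\le\exp\Bigl(-\frac{\varrho^2\,\dd(A,A')^4}{96\,n}\Bigr),\qquad\lambda_1\ge\frac{c\,\varrho}{\sqrt n},
\end{equation}
where $c>0$ is universal. The numbers $192$ and $96$ cannot be replaced by smaller universal constants, and the order $\varrho/\sqrt n$ is optimal.
\end{theorem}

\begin{proof}
\textit{First step.}
We use the Jacobian equation of optimal transport, see \cite{CMS} and \cite[Chapter 14]{Villani}. Along almost every geodesic, there is a symmetric matrix $H(s)$, whose trace $\theta(s)$ is the logarithmic derivative of the Jacobian and satisfies $\theta'=-|H|^2-\Ric(\dot\gamma,\dot\gamma)$. The function $h(s)=\log\frac{d\rho_s}{dm}(\gamma_s)$ has derivative $\nabla f\cdot\dot\gamma-\theta$. Therefore,
\[
h''=|H|^2+(\Ric+\nabla^2f)(\dot\gamma,\dot\gamma)\ge\frac{\theta^2}n+K\ell^2,\qquad\theta'\le-\varrho\,\ell^2 .
\]
For $s\le1/2$, the second inequality gives $\theta(s)-\theta(1-s)\ge\varrho\ell^2(1-2s)$, whence $\theta(s)^2+\theta(1-s)^2\ge\frac12\varrho^2\ell^4(1-2s)^2$. Since $\int_0^{1/2}s(1-2s)^2ds=1/48$,
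\[
\frac{h(0)+h(1)}2-h(1/2)=\frac12\int_0^{1/2}s\,\bigl[h''(s)+h''(1-s)\bigr]ds\ge\frac{K\ell^2}8+\frac{\varrho^2\ell^4}{192\,n}.
\]
Taking expectations, we obtain \eqref{eq:quartic}.

\step{Second step}
Let $K=0$. The first bound in \eqref{eq:conc} follows by applying \eqref{eq:quartic} to the normalised restrictions of $m$ to $A$ and $A'$, because $\Ent(\rho_{1/2})\ge0$. It implies that every $1$-Lipschitz function has variance at most $C\sqrt n/\varrho$, with $C$ universal. By E.~Milman's theorem \cite{Milman}, when $\Ric+\nabla^2f\ge0$, the number $1/\lambda_1$ is at most a universal multiple of the largest variance of a $1$-Lipschitz function. This gives the second bound.

\step{Third step}
We prove optimality on the unit sphere, where $\varrho=n-1$. The example imitates the critical Curie--Weiss model, whose quartic fluctuations are described in \cite{EN}. Let $\vartheta\in[-\pi/2,\pi/2]$ be the latitude. Let $g$ be a smooth even function with $g''\le1$, equal to $\vartheta^2/2$ on $[-1,1]$, non-decreasing on $[0,\pi/2]$ and constant near $\pi/2$. The eigenvalues of the Hessian of $g(\vartheta)$ are $g''\le1$ and $-g'\tan\vartheta\le0$. Thus $f=-(n-1)g(\vartheta)+\mathrm{const}$ satisfies $\Ric+\nabla^2f\ge0$.

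Under $m$, the latitude has a density proportional to $e^{-(n-1)\Psi}$, where $\Psi(\vartheta)=-\log\cos\vartheta-g(\vartheta)$. This function is increasing on $[0,\pi/2)$, is at least $\vartheta^4/12$, and equals $\vartheta^4/12+O(\vartheta^6)$ near $0$. By Laplace's method, the variance of $\vartheta$ is of order $n^{-1/2}$, so $\lambda_1=O(\sqrt n)$. Finally, the sets $A_\pm=\{\pm\vartheta\ge r/2\}$ are at distance $r$, and
\[
\lim_{n\to\infty}-\frac1n\log\bigl(m(A_+)m(A_-)\bigr)=2\Psi(r/2)=\frac{r^4}{96}+O(r^6).
\]
Hence $96$ is optimal, and by the second step so is $192$.
\end{proof}

\end{document}
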